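\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,left=2.0cm,right=2.0cm,top=2.3cm,bottom=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathsf Z}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\bx}{\mathbf x}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cir}{circ}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[A direct construction of cavity collapse]{A direct construction of cavity collapse with vorticity gradient blow-up in free-boundary Euler flow}
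\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo and Yang constructed axisymmetric capillary Euler flows in which a
tubular cavity closes onto a circle in finite time, the vorticity stays
bounded, and its gradient grows like $(T-t)^{-1/2}|\log(T-t)|^{1/4}$.
We give a short, self-contained proof of their theorem, without the
smallness assumption on the vorticity. Both free surfaces are written as
graphs over an explicit collapse. A modified mean curvature then
satisfies a wave equation whose restoring coefficients increase in time,
so one energy estimate from the collapse time controls all Fourier modes
on both surfaces. The solution is a fixed point of a map defined by two
linear evolution equations. The proof needs no modulation, no
paradifferential calculus and no local well-posedness theory for the
free-boundary problem.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
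\tableofcontents

\section{Introduction}
\subsection{The equations and the main result}

Let an ideal fluid fill a bounded region $\Omega_t\subset\R^3$ between an
inner surface $\Gamma_-(t)$ and an outer surface $\Gamma_+(t)$. For a
fixed surface tension $\sigma>0$, its motion is governed by
\begin{equation}\label{euler}
\begin{cases}
\partial_tv+(v\cdot\nabla)v+\nabla p=0,\qquad \nabla\cdot v=0,&x\in\Omega_t,\\
p=\sigma\mathcal H,\qquad \mathcal V_{\partial\Omega_t}=v\cdot n,&x\in\partial\Omega_t,
\end{cases}
\end{equation}
where $n$ is the exterior unit normal of the fluid,
$\mathcal H=\dv_{\partial\Omega_t}n$, and $\mathcal V_{\partial\Omega_t}$
is the normal speed of the boundary. We consider axisymmetric flows
without swirl. In cylindrical coordinates $(\rho,\phi,z)$ their vorticity
is $\omega=\omega^\phi e_\phi=\rho We_\phi$, and the relative vorticity
$W$ is constant along particle paths.

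The data are a smooth bounded simply connected domain
$D_*\Subset\{\rho>0\}$ in the meridional half-plane, a point
$c_*=(R_*,Z_*)\in D_*$ and an energy $E_c>0$. Rotation about the axis
turns $D_*$ into a solid torus $\Omega_*$ with exterior normal $n_*$, and
$c_*$ into a circle $\gamma_*$ of length $L_*=2\pi R_*$. We write
$\T=\R/2\pi\mathbb Z$ and $e_r(\theta)=(\cos\theta,\sin\theta)$, and
$\mathrm{II}_-$ is the second fundamental form of $\Gamma_-(t)$. Limits
below are taken as $t\uparrow T$.

\begin{theorem}\label{main}
Given $D_*$, $c_*$, $E_c$ and any $\varepsilon>0$, the system
\eqref{euler} has a smooth axisymmetric solution without swirl on a
finite interval $[t_0,T)$ for which the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The meridian of $\Gamma_-(t)$ carries no circulation and has the form
\begin{equation*}
X_-(t,\theta)=c(t)+a(t)(1+\eta(t,\theta))e_r(\theta),
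\end{equation*}
where $\eta$ has no Fourier modes $0,\pm1$, and $a_t<0$. We have
$c\to c_*$ and $\eta\to0$ in $C^\infty(\T)$. The surface $\Gamma_+(t)$ is
a normal graph over $\partial\Omega_*$ whose height tends to zero in
$C^\infty$. Moreover,
\begin{equation}\label{law}
a(t)\sim2^{3/4}\Bigl(\frac{E_c}{\pi L_*}\Bigr)^{1/4}
(T-t)^{1/2}|\log(T-t)|^{-1/4},\qquad
a(t)\|\mathrm{II}_-(t)\|_{L^\infty}\to1.
\end{equation}
\item The distance from $\operatorname{supp}\omega(t)$ to $\Gamma_+(t)$
has a positive lower bound, and $\|\omega(t)\|_{L^\infty}\le C\varepsilon$
with $C$ depending only on $D_*$. There are orientation-preserving
diffeomorphisms $\Psi_t$ of $\T$, with $\Psi_{t_0}=\mathrm{id}$, such that
\begin{equation*}
W\bigl(t,X_-(t,\Psi_t(\theta))\bigr)=\varepsilon\cos2\theta .
\end{equation*}
They converge in $C^\infty$ to a diffeomorphism $\Psi_\infty$, and
$W(t,X_-(t,\cdot))\to w_\infty:=\varepsilon\cos(2\Psi_\infty^{-1})$ in
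$C^\infty(\T)$. In particular, $\osc_{\Gamma_-(t)}W=2\varepsilon$ and
$\osc_{\Gamma_-(t)}\omega^\phi\to2R_*\varepsilon$.
\item For some $c_\varepsilon,C_\varepsilon>0$ and all $t\in[t_0,T)$,
\begin{equation}\label{grad}
c_\varepsilon/a(t)\le\|\nabla\omega(t)\|_{L^\infty(\Omega_t)}\le C_\varepsilon/a(t).
\end{equation}
On compact subsets of $\Omega_*\setminus\gamma_*$ the vorticity converges
smoothly to $\omega_*=\rho W_*e_\phi$. The function $W_*$ is bounded, and
$\lim_{r\downarrow0}W_*(c_*+re_r(\theta))=w_\infty(\theta)$ for each
$\theta$. Hence $\omega_*$ does not extend continuously to $\gamma_*$.
\item There is a bounded axisymmetric meridional field $V_*\not\equiv0$,
smooth on $\overline{\Omega_*}\setminus\gamma_*$, with $\dv V_*=0$ and
$\curl V_*=\omega_*$ in $\mathcal D'(\Omega_*)$ and $V_*\cdot n_*=0$ on
$\partial\Omega_*$, such that
\begin{equation}\label{measure}
\tfrac12\mathbf1_{\Omega_t}|v|^2\,dx\rightharpoonup
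\tfrac12\mathbf1_{\Omega_*}|V_*|^2\,dx+\frac{E_c}{L_*}\mathcal H^1\lfloor_{\gamma_*}
\end{equation}
as finite Radon measures on $\R^3$. The conserved energy
$\frac12\int_{\Omega_t}|v|^2+\sigma|\partial\Omega_t|$ equals
$E_c+\frac12\int_{\Omega_*}|V_*|^2+\sigma|\partial\Omega_*|$.
\end{enumerate}
\end{theorem}

\begin{remark}
For small $\varepsilon$ this is the theorem of Luo and Yang
\cite[Theorem~1.1]{LY}. They index $\Psi$ by a logarithm of $a$, which is
equivalent because $a_t<0$. Here a larger $\varepsilon$ only forces $t_0$
closer to $T$.
\end{remark}

\subsection{Related work}

Kiselev and \v Sver\'ak \cite{KS} obtained double exponential growth of
the vorticity gradient in a disk, and Hu, Luo and Yao \cite{HLY} obtained
it under a capillary free surface. Splash singularities with surface
tension were constructed by Castro, C\'ordoba, Fefferman, Gancedo and
G\'omez-Serrano \cite{CCFGG}. For collapsing cavities, the logarithmic
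correction in \eqref{law} appears in the asymptotic analysis of
\cite{Gordillo}. Schmidt, Keim, Zhang and Nagel \cite{SKZN} found that
linear perturbations of a collapsing cylinder oscillate with bounded
amplitude. Equation \eqref{model} below is a form of that linearization.

Luo and Yang constructed irrotational collapse onto a circle in
\cite{LY0} and added vorticity in \cite{LY}. The proof in \cite{LY}
modulates the centre, radius and flux of the cavity. It paralinearizes
the boundary equations using the estimates of \cite{LY0}, develops a
local theory for a prescribed vorticity profile, and passes to the limit
in solutions stopped at a positive radius. We use no result of either
paper, but we keep several ideas from \cite{LY}. These are the radial
coordinate that is constant along the model flow, the coupling of a
backward boundary evolution to forward transport by Schauder's theorem,
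and the spare derivative that closes this coupling. The filled domain in
Lemma~\ref{elliptic}, the recovery of the momentum equation from its
residual, and the splitting of the limiting energy also follow that paper.

The use of a modified mean curvature as the unknown of a linear
iteration, together with the splitting of the pressure, is due to Shatah
and Zeng \cite{SZ1,SZ2}. Normalized arclength and the smooth
divided-difference kernels come from the work of Hou, Lowengrub and
Shelley \cite{HLS} and Ambrose \cite{Ambrose}. The results we quote are
classical: the Sobolev inequalities \eqref{moser}, elliptic regularity,
Plemelj's formula and the Schauder--Tychonoff theorem.

\subsection{Proof strategy}
The argument has four parts.

\step{Step 1. An explicit collapse.}
We fix a radius $\delta(t)$ and a flux $q(t)=-\delta\dot\delta$ in
advance. With $r$ the distance to $c_*$, the inner meridian is written as
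$(r^2-\delta^2)/2=h(t,\theta)$. No Fourier mode of $h$ is removed. The
centre and mean radius in Theorem~\ref{main} are read off from the curve.

\step{Step 2. The boundary equation.}
In this variable, and in physical time, the linearized equation has no
friction term outside the zero mode. To leading order it is
\begin{equation}\label{model}
h_{tt}+g(t)|D|h+\sigma\delta^{-3}|D|^3h=0,\qquad g\sim q^2/\delta^4 .
\end{equation}
The outer height satisfies the same equation with coefficients $0$ and
$\sigma$. The coefficients are nondecreasing, so the energy does not grow
backward in time. We identify the linear terms by subtracting three
explicit pressures.

\step{Step 3. Construction.}
We look for $h_t$ of size $\delta^{11/12}$. On the inner curve the
capillary energy controls one and a half extra derivatives of
$h/\delta^2$ at a cost of $\delta^{-1/2}$. This cost is small enough that
the nonlinear errors can be treated as forcing, by product estimates
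alone. Only the transport and curvature terms need exact treatment. For
the modified curvature in arclength, the third-order term is a Fourier
multiplier. One fixed point then gives a smooth solution up to the
collapse time.

\step{Step 4. Terminal limits.}
The velocity differs from the radial field $-qe_r/r$ by a term whose
effect on the vorticity is integrable in time. All the limits follow from
this bound.

\step{Organization of the paper.}
Section~\ref{sec2} sets up the unknowns and estimates the velocity and
the vorticity. Section~\ref{sec3} derives and solves the linear boundary
equation. Section~\ref{sec4} proves Theorem~\ref{main}.

\section{Geometry and rotational estimates}\label{sec2}

\subsection{Geometry and admissible paths}

We work in the meridional plane with coordinates $x=(\rho-R_*,z-Z_*)$, so
that $c_*=0$. Put $r=|x|$, $\Z_1=x\cdot\nabla$ and
$\Z_2=x^\perp\cdot\nabla$. From now on $\dv$ and $\Delta$ are the planar
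operators, and
\begin{equation*}
\Div V=\rho^{-1}\dv(\rho V),\quad \Delta_3=\Div\nabla,\quad
\curl V=\partial_2V_1-\partial_1V_2,\quad
Q(V,V')=\sum_{i,l}\partial_iV_l\,\partial_lV'_i .
\end{equation*}

Let $G=-(1-x_1/(2R_*))\log r+G_1$ solve $\Delta_3G=0$ in
$D_*\setminus\{0\}$ with $G=0$ on $\partial D_*$. The source in the
Dirichlet problem for $G_1$ is $O(1+|\log r|)$, as are its
$\Z$-derivatives. Thus $G_1\in W^{2,4}\subset C^1$. With
$\gamma_0=G_1(0)$, rescaled interior estimates give
\begin{equation}\label{green}
|\Z^I(G+\log r-\gamma_0)|\le C_I\,r(1+|\log r|)
\end{equation}
for each multi-index $I$. Extend $G$ smoothly across $\partial D_*$, and
let $G_n$ be its exterior normal derivative there.

For $Y\ge Y_0$, with $Y_0$ large, define
\begin{equation}\label{clock}
\delta=e^{\gamma_0-Y},\qquad q=\Bigl(\frac{E_c}{\pi L_*Y}\Bigr)^{1/2},\qquad
\mu=\frac q{\delta^2},\qquad t=-\int_Y^\infty\frac{dY'}{\mu(Y')}.
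\end{equation}
Then $T=0$, and $t_0$ corresponds to $Y_0$. We have $\dot Y=\mu$,
$\delta\dot\delta=-q$ and $\dot q=-q\mu/(2Y)$. Both $\mu$ and
\begin{equation*}
g=\delta^{-2}(\dot q+q\mu)=\mu^2\bigl(1-\tfrac1{2Y}\bigr)
\end{equation*}
increase with time. The model velocity is $v_0=-qx/r^2$.

Near $r=\delta$, let $\theta$ be the polar angle and set
\begin{equation*}
\ell=\delta,\qquad \psi=\tfrac12(r^2-\delta^2).
\end{equation*}
Near $\partial D_*$, let $\theta\in\T$ be the normalized arclength of the
nearest point of $\partial D_*$, let $d_*$ be the signed distance,
positive outside, and set
\begin{equation*}
\ell=1,\qquad\psi=-\tfrac12\delta^2G_n(\theta)-d_* .
\end{equation*}
A pair of heights $h=h_\pm(t,\theta)$ defines the level functions
$S=\psi-h$ and the curves $C_\pm=\{S=0\}$. The fluid section $D=D(t)$ lies
between them, on the side $S>0$. We omit the index $\pm$ from statements
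that apply to both curves. Put $\xi=h/\ell^2$. Then $C_-$ is
$r=\delta(1+2\xi)^{1/2}$, and $C_+$ is the normal graph of height
$\zeta=-\frac12\delta^2G_n-h$. Let $\bx(t,\theta)$ be the counterclockwise
parametrization, let $s$ be arclength, and put $j=|\bx_\theta|$ and
$J=|\nabla S|$. Thus $n=-\nabla S/J$, and $j/\ell$, $J/\ell$ are smooth
positive functions of $(\theta,\delta,\xi,\xi_\theta)$.

Write $\mathcal K[h]=\rho^{1/2}\mathcal H$. Our boundary unknown is
\begin{equation}\label{udef}
u=\U(t,\theta,h,h_\theta,h_{\theta\theta})
:=\ell^3\bigl(\mathcal K[0]-\mathcal K[h]\bigr)+\lambda_0h .
\end{equation}
The quotient $u/\ell^2$ is a smooth function of $\theta$, of $\delta\ge0$
and of $\mathbf p=(\xi,\xi_\theta,\xi_{\theta\theta})$. It vanishes at
$\mathbf p=0$ and is affine in $\xi_{\theta\theta}$. A variation $f$ of
$h$ moves the curve by $-f/J$ in the normal direction. It therefore
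changes $\mathcal H$ by $\rho^{-1}(\rho(f/J)_s)_s$ plus a multiple of
$f$, with a coefficient involving the second fundamental form and
$\mathcal H_s$. Since
$\rho^{-1/2}(\rho f_s)_s=(\rho^{1/2}f)_{ss}-(\rho^{1/2})_{ss}f$, the
linearization of \eqref{udef} is
\begin{equation}\label{Uprime}
\U'f=-\ell^3\partial_s^2\bigl(\rho^{1/2}f/J\bigr)+m_0f,
\end{equation}
where $m_0$ is a smooth function of
$(\theta,\delta,\mathbf p,\xi_{\theta\theta\theta})$. Let $\U_0$ be this
operator at $\delta=0$, $\xi=0$. On the inner curve
$\U_0=\lambda_0-R_*^{1/2}(\partial_\theta^2+1)$ has constant coefficients.
Fix $\lambda_0$ so large that $\U_0$ is invertible on both curves. Then
\begin{equation}\label{Rdef}
u=\U_0h+\mathcal R,\qquad \mathcal R=\ell^2\mathsf R(\theta,\delta,\mathbf p),\qquad
\mathsf R=O\bigl(|\mathbf p|(\delta+|\mathbf p|)\bigr),
\end{equation}
with $\mathsf R$ smooth.

\step{Norms and admissible pairs.}
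Let $|f|_\kappa$ be the $H^\kappa(\T)$ norm, summed over the two curves
when both occur, and let $\langle f\rangle$ be the mean. On $D$, or on
$D^\delta=D_*\setminus\overline{B_\delta}$, put
\begin{equation*}
\|f\|_n^2=\sum_{|I|\le n}\int|\Z^If|^2\,\frac{dx}{r^2}.
\end{equation*}
This is the $H^n$ norm in log-polar coordinates. In those coordinates the
domains are uniformly Lipschitz and have length $O(Y)$, so the extension,
embedding and interpolation inequalities have uniform constants.

Consider pairs $(u,w)$ with $u=u_\pm\in C^1([t_0,0);C^\infty(\T))$ and $w$
continuous, with all its $x$-derivatives, on
$\{t_0\le t<0,\ x\in\overline{D^{\delta(t)}}\}$. Fix
\begin{equation*}
\nu=11/12,
\end{equation*}
and for integers $k\ge10$ define
\begin{equation*}
E_k=\sum_\pm\bigl(|u_t|_{k-5/2}+\mu|u|_{k-5/2}+\ell^{-3/2}|u|_{k-1}\bigr),\qquad
N_k=1+\delta^{-\nu}E_k+Y^{-k}\|rw\|_{k-1}.
\end{equation*}
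The pair is \emph{admissible} if every $N_k$ is bounded on $[t_0,0)$ and
\begin{equation}\label{adm}
E_{10}\le\delta^\nu,\qquad\|rw\|_9\le Y^{10},\qquad
|u_{tt}|_4\le\mu,\qquad\|rw_t\|_2\le\mu Y^{10}.
\end{equation}
The last two conditions are Lipschitz bounds in time, and the
corresponding derivatives are taken almost everywhere. In this section
and the next, $(u,w)$ is an admissible pair.

Constants $C$ depend only on $k$ and the data
$D_*,c_*,E_c,\sigma,\varepsilon$. Constants $K_k$ may also depend on
$\sup_tN_{k-1}$ when $k>10$. We enlarge $Y_0$ finitely many times, in a way
that depends only on the data. We write $A\preceq A'$ for $A\le CY^CA'$.
For a function on a curve or on a domain,
\begin{equation*}
f=O_n(\delta^\lambda)\quad\text{means}\quad
|f|_{k+n}\preceq\delta^\lambda N_k,\ \text{ respectively }\
\|f\|_{k+n}\preceq\delta^\lambda N_k,\quad\text{for all }k\ge10.
\end{equation*}
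Powers of $\ell$ may appear in the same way.

We recall the standard tame inequalities in $H^\kappa$, $\kappa\ge3$, in
dimension at most two (see \cite{AG} and \cite[Chapter~13]{Taylor}):
\begin{equation}\label{moser}
\begin{gathered}
\|ff'\|_{H^\kappa}\le C(\|f\|_{H^\kappa}\|f'\|_{L^\infty}+\|f\|_{L^\infty}\|f'\|_{H^\kappa}),\qquad
\|F(f)\|_{H^\kappa}\le C\|f\|_{H^\kappa},\\
\|f\circ\Phi^{\pm1}\|_{H^\kappa}\le C(\|f\|_{H^\kappa}+\|\Phi-\mathrm{id}\|_{H^\kappa}\|f\|_{H^3}).
\end{gathered}
\end{equation}
Here $F$ is smooth with $F(0)=0$, its argument stays in a fixed compact
set, and the diffeomorphism $\Phi$ is close to the identity in $C^3$.
Since $N_{10}\le3$, these give the rule
\begin{equation*}
O_n(\delta^\lambda)\,O_n(\delta^{\lambda'})=O_n(\delta^{\lambda+\lambda'}).
\end{equation*}
If $f=O_n(\delta^\lambda)$ with $\lambda>0$, then also
$F(f)=O_n(\delta^\lambda)$. A derivative $\partial_\theta$ or $\Z$ lowers
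$n$ by one. We use these rules without comment.

\begin{lemma}\label{height}
Equation \eqref{udef} determines a unique small height $h$, and
\begin{equation}\label{hbounds}
h=O_{-1/2}(\delta^{2+\nu}),\quad h=O_{1/2}(\ell\delta^{2/3+\nu}),\quad
h=O_1(\ell^{3/2}\delta^\nu),\quad h_t=O_{-1/2}(\delta^\nu).
\end{equation}
Also $|h_{tt}|_6\preceq\delta^{-2}$, and
$\kappa_0:=\mu\langle\partial_th_-\rangle+g\langle h_-\rangle$ satisfies
$|\kappa_0|\le C\mu\delta^\nu$.
\end{lemma}

\begin{proof}
As $|u/\ell^2|_2\preceq\delta^\nu$, the implicit function theorem gives
$h$, with $|h|_4\le C|u|_2$. Solving \eqref{udef} for $\xi_{\theta\theta}$
and using \eqref{moser} gives
$|h|_{\kappa+2}\le C(|u|_\kappa+|h|_{\kappa+1})$. Interpolation removes
the last term. This proves the first and third bounds, and the second
follows from them by interpolation.

Let $H=(h,h_\theta,h_{\theta\theta})$. In \eqref{Rdef}, a time derivative
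at fixed $H$ produces a factor $\mu$ and preserves the order of vanishing
of $\mathsf R$. Since $H=O_{-5/2}(\delta^{2+\nu})$ and
$\mathbf p=O_{-5/2}(\delta^\nu)$, the partial derivatives of $\mathcal R$
satisfy, for $i\le2$,
\begin{equation}\label{Rbounds}
\partial_t^i\partial_\theta^l\mathcal R=O_{-5/2}(\delta^{2+2\nu-2i}),\quad
\partial_t^i\partial_\theta^l\partial_H\mathcal R=O_{-5/2}(\delta^{\nu-2i}),\quad
\partial_H^2\mathcal R=O_{-5/2}(\delta^{-2}).
\end{equation}
The same elliptic argument, applied to $\U'h_t=u_t-\partial_t\mathcal R$,
gives the bound for $h_t$, and also $|h_t|_4\le C\delta^\nu$. This bounds
$\kappa_0$. One more time derivative gives the bound for $h_{tt}$.
\end{proof}

In particular,
\begin{equation}\label{xizeta}
\begin{aligned}
\xi_-&=O_{-1/2}(\delta^\nu),&\xi_-&=O_{1/2}(\delta^{\nu-1/3}),&\xi_-&=O_1(\delta^{\nu-1/2}),\\
\zeta&=O_{-1/2}(\delta^2),&\zeta&=O_{1/2}(\delta^{2/3+\nu}),&\zeta&=O_1(\delta^\nu).
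\end{aligned}
\end{equation}

\step{Flattening and centring.}
Define $\Phi:D^\delta\to D$ as follows, with a fixed cutoff $\chi_1$ equal
to one near zero. Near the inner curve, add
$\frac12\chi_1(\log(r/\delta))\log(1+2\xi)$ to $\log r$. Near the outer
curve, add $\chi_1(d_*)\zeta$ to $d_*$. Elsewhere $\Phi$ is the identity.
In log-polar coordinates $\Phi-\mathrm{id}=O_1(\delta^{\nu-1/2})$. Write
$f^\Phi=f\circ\Phi^{-1}$. If $f=O_n(\delta^\lambda)$ and $n\le1$, then
$f^\Phi=O_n(\delta^\lambda)$, its traces are $O_{n-1/2}(\delta^\lambda)$,
and
\begin{equation}\label{flat}
\Z^I(f^\Phi)-(\Z^If)^\Phi=O_{n-|I|}(\delta^{\lambda+\nu-1/2}),\qquad|I|\le2.
\end{equation}
The same comparison holds for $r\dv$, $r\curl$ and $r^2\Delta$.

The normalized arclength
$\alpha=\varkappa\int_0^\theta j\,d\theta'$, with
$\varkappa=(\langle j\rangle)^{-1}$, satisfies
$\alpha-\theta=O_1(\delta^{\nu-1/2})$. Put $|D_s|=\varkappa|D_\alpha|$, so
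that $|D_s|^2=-\partial_s^2$. We reserve $|D|$ for the multiplier in
$\theta$. In norms of order at most $k-1$, the maps $\Phi$ and $\alpha$
are controlled by $N_{k-1}$ when $k>10$. Hence composition with them or
their inverses changes such norms by at most a factor $K_k$.

Finally, the polar radius of $C_-$ about a point $c$ has no first harmonic
exactly when $\oint_{C_-}(x-c)\,d\arg(x-c)=0$. After division by $\delta$,
the left side is a smooth function of $(c/\delta,\xi)\in\R^2\times C^1$,
with derivative $-\pi I$ in $c/\delta$ at the origin. So there is a unique
small centre $c(t)$. Both $c/\delta$ and $a/\delta-1$, where $a$ is the
mean radius about $c$, are smooth functions of $\xi\in C^1$ that vanish
at $\xi=0$.

\subsection{Elliptic estimates and velocity reconstruction}

For a vector field $V$ on $D$, put $\cir V=\oint_{C_-}V\cdot dx$ and
\begin{equation*}
\mathcal D_n(V)=\|r\Div V\|_{n-1}+\|r\curl V\|_{n-1}+|V\cdot n|_{n-1/2}+\delta^{-1}|\cir V|.
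\end{equation*}

\begin{lemma}\label{elliptic}
The following estimates hold on $D$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For $V\in H^1(D)$,
\begin{multline*}
\|V\|_{L^2}\le C\Bigl(\|r^{1/2}\Div V\|_{L^2}+\|r^{1/2}\curl V\|_{L^2}
+\bigl|(V\cdot n)|_{C_+}\bigr|_0\\
+Y^{1/2}\delta\bigl|(V\cdot n)|_{C_-}\bigr|_0+Y^{1/2}|\cir V|\Bigr).
\end{multline*}
\item We have $\|V\|_n\preceq\mathcal D_n(V)$ for $1\le n\le10$. If
$\mathcal D_k(V)\preceq\delta^\lambda N_k$ for all $k\ge10$, then
$V=O_0(\delta^\lambda)$.
\item Let $n\in\{-1,0,1\}$. If $r^2\Delta_3P=O_{n-2}(\delta^\lambda)$ and
$P|_{\partial D}=O_{n-1/2}(\delta^\lambda)$, then $P=O_n(\delta^\lambda)$.
The same holds with $\Delta$ in place of $\Delta_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first bound the lowest norms and then apply local regularity.

\step{Step 1. The $L^2$ bound.}
If $f$ has mean zero on $C_+$, Poincar\'e's inequality away from the
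origin and integration along rays give
\begin{equation}\label{poincare}
\|r^{-1/2}f\|_{L^2}+\bigl|f|_{C_+}\bigr|_0+Y^{-1/2}\bigl|f|_{C_-}\bigr|_0+Y^{-1}\|f\|_0
\le C\|\nabla f\|_{L^2}.
\end{equation}
Let $\nabla f_1$ be the projection of $V$ onto gradients in
$L^2(\rho\,dx)$, with $f_1$ of mean zero on $C_+$. The field
$\rho(V-\nabla f_1)$ is divergence free and tangent to $\partial D$. It
therefore equals $\nabla^\perp f_2$, with $f_2$ zero on $C_+$ and constant
on $C_-$. Both gradients are bounded in $L^2$ by $C\|V\|_{L^2}$. To obtain
(i), integrate by parts in
\begin{equation*}
\int\rho|V|^2=\int\rho V\cdot\nabla f_1+\int V\cdot\nabla^\perp f_2
\end{equation*}
and apply \eqref{poincare}.

\step{Step 2. The weighted bound.}
On the simply connected domain enclosed by $C_+$, solve
\begin{equation*}
\Div V^\circ=\mathbf1_D\Div V+m,\qquad\curl V^\circ=\mathbf1_D\curl V,\qquad
V^\circ\cdot n=V\cdot n\ \text{ on }C_+ .
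\end{equation*}
Compatibility determines the constant $m$ from the flux of $V$ through
$C_-$, so $|m|\le C\delta\mathcal D_1(V)$. This domain does not
degenerate, and $\|V^\circ\|_{H^1}\le C\mathcal D_1(V)$. By
\eqref{poincare}, $\|V^\circ\|_0$ and the $L^2(\T)$ trace of $V^\circ$ on
$C_-$ are $\preceq\mathcal D_1(V)$. Stokes' theorem gives
$\cir V^\circ=0$. Now (i) yields
$\|V-V^\circ\|_{L^2}\preceq\delta\mathcal D_1(V)$. Since $r\ge\delta/2$ in
$D$, we conclude that $\|V\|_0\preceq\mathcal D_1(V)$.

For the Dirichlet problem, subtract a lift of the boundary data and use
the energy estimate with \eqref{poincare}. This gives
$\|P\|_1\preceq\|r^2\Delta_3P\|_0+|P|_{1/2}$.

\step{Step 3. Higher norms.}
Pull back by $\Phi$, and cover $D^\delta$ by log-polar patches of unit
size and bounded overlap. The div--curl system with its normal boundary
condition and the Dirichlet problem are uniformly elliptic on these
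patches. Their coefficients depend smoothly on the first derivatives of
$\Phi$. Apply the usual interior and boundary estimates \cite{ADN} to the
differentiated equations, bound the commutators by \eqref{moser} and
interpolation, and sum. With $\Lambda_n=|\xi_-|_n+|\zeta|_n$, we obtain
\begin{align*}
\|V\|_n&\le C\bigl(\mathcal D_n(V)+\|V\|_0+\Lambda_{n+1}\|V\|_5\bigr),\\
\|P\|_n&\le C\bigl(\|r^2\Delta_3P\|_{n-2}+|P|_{n-1/2}+\|P\|_1+\Lambda_n\|P\|_5\bigr).
\end{align*}
The last terms can be omitted for $n\le10$, because $\Lambda_{11}\le1$.
Since $\Lambda_{k+1}\le CN_k$, (ii) and (iii) follow.
\end{proof}

Set $W=w^\Phi$. We reconstruct the velocity from the Hodge problem
\begin{equation}\label{hodge}
\Div v=d(t),\qquad\curl v=\rho W,\qquad
S_t+v\cdot\nabla S=0\ \text{ on }\partial D,\qquad\cir v=0 .
\end{equation}
Here $d=\partial_t\log|\Omega_t|$ is the constant that makes the problem
solvable. It will vanish at the fixed point. On the curves put
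\begin{equation*}
b=v\cdot\nabla\theta,\qquad B=b^2j^2+\frac{\sigma n^\rho}{2\rho}.
\end{equation*}
Let $\mathsf Pf=\sum_l\hat f_l(\delta/r)^{|l|}e^{il\theta}$ be the Poisson
extension to $r>\delta$. Let $\varphi$ be the planar harmonic function with
$\Z_1\varphi=\mathsf P\partial_th_-$ that is a multiple of $\log r$ plus
decaying modes. Write $v'=v-v_0$ and $\bar v=(\nabla\varphi)^\Phi$.

\begin{lemma}\label{velocity}
We have $v'=\bar v+O_0(1)$ and $v'=O_0(\delta^{\nu-1})$. Moreover,
\begin{equation}\label{bB}
b=O_{-1/2}(\ell^{-1}\delta^{\nu-1}),\qquad B=O_{-1/2}(\delta^{2\nu-2}),\qquad
\|B_t\|_{L^\infty}\preceq\delta^{\nu-4}.
\end{equation}
\end{lemma}

\begin{proof}
The boundary condition reads $v\cdot n=S_t/J$, with $S_t=q-h_t$ on $C_-$
and $S_t=qG_n-h_t$ on $C_+$. Hence $|d|\le C$. Since $v_0\cdot x=-q$ and
$v_0\cdot\nabla\theta=0$ near $C_-$,
\begin{equation}\label{kin}
v'\cdot\nabla S=x\cdot v'-bh_\theta=h_t\qquad\text{on }C_- .
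\end{equation}
Fourier series give $r\nabla\varphi=O_0(\delta^\nu)$, so
$\bar v=O_0(\delta^{\nu-1})$. We apply Lemma~\ref{elliptic}(ii) to
$v'-\bar v$.

The terms $r\Div v_0=-qx_1/(\rho r)$, $rd$ and $r\rho W$ are $O_{-1}(1)$.
By \eqref{flat}, $r\dv\bar v$ and $r\curl\bar v$ are
$O_{-1}(\delta^{2\nu-3/2})$, and $r\bar v^\rho/\rho=O_0(\delta^\nu)$. On
$C_-$ we have $\nabla S=\delta(e_r+O_{-1/2}(\delta^{\nu-1/3}))$ and
$\delta e_r\cdot\bar v=h_t$. Thus
$(v'-\bar v)\cdot n=O_{-1/2}(\delta^{2\nu-4/3})$ there. On $C_+$ the normal
datum is $O_{-1/2}(1)$. Finally, $|\cir\bar v|\preceq\delta^{2\nu}$,
because $\nabla\varphi$ has no circulation on $r=\delta$. Therefore
$v'-\bar v=O_0(1)$, and the bounds for $b$ and $B$ follow.

For $B_t$, differentiate \eqref{hodge} at fixed $x$. We have
$|\dot d|\preceq\delta^{-2}$, and $\|rW_t\|_2\preceq\delta^{-2}$ by
\eqref{adm}. On the boundary,
\begin{equation*}
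v_t\cdot\nabla S=-S_{tt}-v\cdot\nabla S_t-\bx_t\cdot\nabla(S_t+v\cdot\nabla S),
\end{equation*}
and the right side is $\preceq\delta^{-2}$ in $H^{5/2}$. Differentiating
the circulation gives
$|\cir v_t|=|\oint_{C_-}\rho W\,\bx_t\cdot n\,ds|\preceq\delta^{-1}$.
Hence $\|v_t\|_3\preceq\delta^{-3}$. It follows that
$|\partial_t(bj)|\preceq\delta^{-3}$. Since $|bj|\preceq\delta^{\nu-1}$,
this proves the last bound.
\end{proof}

Following \cite{SZ1}, define $p=\hat p+\sigma p_H$ by
\begin{equation}\label{pressure}
-\Delta_3\hat p=Q(v,v)+(v^\rho/\rho)^2,\quad\hat p|_{\partial D}=0,\qquad
\Delta_3p_H=0,\quad p_H|_{\partial D}=\mathcal H .
\end{equation}

\begin{lemma}\label{dn}
On each curve, with $\mathcal K=\mathcal K[h]$,
\begin{gather}
\bigl|\,j|D_s|f-|D|f\,\bigr|_{k-1/2}\preceq\delta^{\nu-1/2}N_k|f|_1,\label{compare}\\
\rho^{1/2}\partial_np_H=|D_s|\mathcal K-\frac{n^\rho}{2\rho}\mathcal K
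+O_{-1/2}(\ell^{-1}\delta^{-1}).\label{dnformula}
\end{gather}
\end{lemma}

\begin{proof}
Both formulas rest on one kernel identity.

\step{Step 1. Divided differences.}
For an embedding $y:\T\to\mathbb C$, put
$\mathsf K=(y(\theta)-y(\theta'))/(e^{i\theta}-e^{i\theta'})$. If
$y=e^{il\theta}$, then $\mathsf K$ is a signed sum of $|l|$ exponentials of
frequency $O(|l|)$, and different $l$ give orthogonal sums. Thus
$\|\mathsf K\|_{H^{k+1/2}(\T^2)}\le C|y|_{k+1}$. Also
\begin{equation}\label{kernel}
\frac{y_\theta(\theta)}{y(\theta)-y(\theta')}
=\frac12\cot\frac{\theta-\theta'}2+\frac i2+\frac{\partial_\theta\mathsf K}{\mathsf K}.
\end{equation}
A kernel in $H^{k-1/2}(\T^2)$ maps $L^2$ to $H^{k-1/2}$, and
$|D|f=\frac1\pi\,\mathrm{p.v.}\!\int\frac12\cot\frac{\theta-\theta'}2\,f_\theta(\theta')\,d\theta'$.
For $y=e^{i\alpha}$ the last term in \eqref{kernel} is
$O_{-1/2}(\delta^{\nu-1/2})$ on $\T^2$. The real part of \eqref{kernel}
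then gives \eqref{compare}. For $y=\bx/\ell$, the function $|\mathsf K|$ is
bounded below, and the last term is $O_{-1/2}(1)$.

\step{Step 2. Cauchy's formula.}
Since $\mathcal H=O_{-1}(\ell^{-1})$, Lemma~\ref{elliptic}(iii) gives
$p_H=O_{-1}(\delta^{-1})$. We have
$\Delta(\rho^{1/2}p_H)=-\frac14\rho^{-3/2}p_H$. Write
$\rho^{1/2}p_H=P_1+P_2$, where $P_1$ vanishes on $\partial D$ and
$\Delta P_2=0$. Then $P_1=O_1(\delta^{-1})$, so
$j\partial_nP_1=O_{-1/2}(\delta^{-1})$.

The function $A=\partial_1P_2-i\partial_2P_2$ is holomorphic. Plemelj's
formula states that
\begin{equation*}
A(x)=\frac1{\pi i}\,\mathrm{p.v.}\oint_{\partial D}\frac{A(x')}{x'-x}\,dx',\qquad x\in\partial D .
\end{equation*}
On $C_\pm$ the density is
$A\bx_\theta=\mathcal K_\theta\pm ij\partial_nP_2$, and its $L^2(\T)$ norm
is $\preceq\delta^{-1}$. Multiply the formula by $\bx_\theta$. On the curve
containing $x$, use \eqref{kernel}. The other curve is at a fixed
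distance, so its kernel is $O_0(1)$ in $\theta$, uniformly in $\theta'$.
Taking imaginary parts gives
$j\partial_nP_2=|D|\mathcal K+O_{-1/2}(\delta^{-1})$. Now use
\eqref{compare} and
$\partial_n(\rho^{1/2}p_H)=\rho^{1/2}\partial_np_H+n^\rho\mathcal K/(2\rho)$.
\end{proof}

\subsection{Transport of the relative vorticity}

Fix $r_0$ with $\overline{B_{3r_0}}\subset D_*$, and a cutoff
$0\le\chi\le1$ supported in $r\le r_0$ and equal to one near zero. By
\eqref{hodge}, the flow of $v$ maps $D(t_0)$ onto $D(t)$. Define
$\widetilde W$ by
\begin{equation}\label{transport}
D_t\widetilde W:=(\partial_t+v\cdot\nabla)\widetilde W=0,\qquad
\widetilde W(t_0,x)=\varepsilon\chi(r)\cos\bigl(2\arg(x-c(t_0))\bigr),
\end{equation}
and put $\widetilde w=\widetilde W\circ\Phi$.

\begin{lemma}\label{vorticity}
For every $k\ge10$,
\begin{equation*}
\|r\widetilde w\|_{k-1}\le K_kY^{k-1},\qquad
\|r\widetilde w_t\|_2\le C\mu Y^3,\qquad r|\nabla\widetilde W|\le C .
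\end{equation*}
\end{lemma}

\begin{proof}
Every $\Z$-derivative of the initial datum is bounded independently of
$Y_0$, because $|c(t_0)|\le\delta(t_0)/4$. The fields $\Z_1,\Z_2$ commute,
and $v_0\cdot\nabla=-qr^{-2}\Z_1$. For $\Z^I=\Z_1^i\Z_2^l$ we therefore
have
\begin{equation}\label{commuted}
D_t\Z^I\widetilde W
=qr^{-2}\bigl((\Z_1-2)^i-\Z_1^i\bigr)\Z_1\Z_2^l\widetilde W
-[\Z^I,v'\cdot\nabla]\widetilde W .
\end{equation}
The first term is the damping term $-2iqr^{-2}\Z^I\widetilde W$ plus
derivatives of lower order, whose coefficients are at most $C\mu$. The
coefficients of $v'\cdot\nabla$ in the frame $\Z_1,\Z_2$ are
$O_0(\delta^{\nu-2})$, and $|\dv v|=|\dv v'|\preceq\delta^{\nu-2}$.

Let $A_n^2=\sum_{|I|\le n}\|\Z^I\widetilde W\|_{L^2(D)}^2$, so that
$A_n\asymp\|r\widetilde W\|_n$, and put $A_{-1}=0$. Leibniz' rule, Sobolev
embedding on the unit patches and the transport theorem give
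\begin{equation*}
\frac{dA_n}{dY}\le CA_{n-1}+CY^C\delta^\nu N_{\max(n,10)}A_n .
\end{equation*}
The last coefficient is integrable in $Y$. By induction on $n$,
$A_n\le K_kY^n$ for $n\le k-1$. This proves the first bound. The second
follows from
$\widetilde w_t=(\Phi_t-v\circ\Phi)\cdot(\nabla\widetilde W)\circ\Phi$,
since the first three $\Z$-derivatives of $(\Phi_t-v\circ\Phi)/r$, and the
field itself, are bounded by $C\mu$. For $|I|=1$ there are no lower order
terms in \eqref{commuted}. Integration along particle paths then gives
the third bound.
\end{proof}

\section{Boundary dynamics and the energy estimate}\label{sec3}

\subsection{The boundary system}

The boundary is material, so $D_t^2S=0$ on it. Put
$\mathcal Tf=f_{tt}+2bf_{t\theta}+b^2f_{\theta\theta}$ and
\begin{equation*}
F=\psi_{tt}+2v\cdot\nabla\psi_t+\nabla^2\psi(v,v)
-h_\theta\nabla^2\theta(v,v)-\nabla\hat p\cdot\nabla S .
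\end{equation*}
Expanding $D_t^2S=0$ gives the identity
\begin{equation}\label{normal}
\mathcal Th-F-\sigma J\partial_np_H=(D_tv+\nabla p)\cdot\nabla S
\qquad\text{on }\partial D .
\end{equation}
Thus the normal part of the momentum equation holds exactly when the left
side vanishes. Set $(\mathsf g,\beta)=(g,1)$ on $C_-$ and
$(\mathsf g,\beta)=(0,G_n)$ on $C_+$.

\begin{proposition}\label{force}
On both curves,
$F=-\mathsf g|D|h-\kappa_0\beta/Y+O_{-1/2}(\delta^{-1})$.
\end{proposition}

\begin{proof}
We approximate $\hat p$ explicitly and then evaluate $F$. The exponent
$\nu$ was chosen so that $2\nu-17/6=-1$. In Steps~1--3, $h$ and $\xi$ refer
to the inner curve.

\step{Step 1. Three explicit pressures.}
Define
\begin{equation*}
p_0=-\dot qG-\frac{q^2}{2r^2},\qquad
p_1=q\Bigl(\frac1{r^2}-\frac1{\delta^2}\Bigr)\mathsf Ph_t-g\,\mathsf Ph,\qquad
p_2=\kappa_0\Bigl(1-\frac GY\Bigr),
\end{equation*}
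where $p_1$ is defined on $D^\delta$. The factor $r^{-2}-\delta^{-2}$
vanishes on $r=\delta$ and gains one derivative. Indeed, for $l\neq0$,
\begin{equation*}
\int_0^\infty\bigl|\partial_y^i\bigl((1-e^{-2y})e^{-|l|y}\bigr)\bigr|^2dy\le C|l|^{2i-3}.
\end{equation*}
Hence $\|p_1\|_{k+1}\preceq\mu|h_t|_{k-1/2}+g|h|_{k+1/2}$. Apart from the
constant $-\kappa_0$, every mode of $p_1$ decays at least like $\delta/r$.
Consequently
\begin{equation}\label{p1}
p_1=O_1(\delta^{\nu-7/3}),\qquad r\Z p_1=O_{-1}(\delta^{\nu-1}),\qquad
p_1+\kappa_0=O_1(\delta^{\nu-1})\ \text{ near }\partial D_* .
\end{equation}
On $r=\delta$,
\begin{equation}\label{p1trace}
p_1=-gh,\qquad\Z_1p_1=-2\mu h_t+g|D|h .
\end{equation}

\step{Step 2. The error in the pressure.}
We claim that
\begin{equation}\label{papprox}
\hat p=p_0+p_1^\Phi+p_2+O_1(\delta^{-1}).
\end{equation}
By Lemma~\ref{velocity} and $v_0=O_0(\delta^{-1})$,
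\begin{equation*}
r^2\Delta_3\hat p=-r^2Q(v_0,v_0)-2r^2Q(v_0,\bar v)+O_{-1}(\delta^{-1}).
\end{equation*}
Gradients $V,V'$ of planar harmonic functions satisfy
$\Delta(V\cdot V')=2Q(V,V')$. Also $\Delta_3G$ vanishes in
$D_*\setminus\{0\}$, so $r^2\Delta_3G=O_{-1}(\delta^2)$ on $D$ by
\eqref{xizeta}. Therefore
\begin{equation*}
r^2\Delta_3(p_0+p_2)=-r^2Q(v_0,v_0)+O_{-1}(\delta^{-1}).
\end{equation*}
Since $qr^{-2}\mathsf Ph_t=-v_0\cdot\nabla\varphi$, we have
$\Delta p_1=-2Q(v_0,\nabla\varphi)$. By \eqref{flat} and \eqref{p1},
\begin{equation*}
r^2\Delta_3(p_1^\Phi)=-2r^2Q(v_0,\bar v)+O_{-1}(\delta^{2\nu-17/6}).
\end{equation*}

On $C_-$, \eqref{green} gives $G=Y-\frac12\log(1+2\xi)+O_1(\delta)$. The
constant terms in $p_0$ cancel because $-\dot qY=q^2/(2\delta^2)$. Since
$\xi^2=O_{1/2}(\delta^{2\nu-2/3})$ and $2\nu-2/3>1$, we get
\begin{equation*}
p_0=(\dot q+q\mu)\xi+O_{1/2}(\delta^{-1})=gh+O_{1/2}(\delta^{-1}),\qquad
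p_1^\Phi=-gh,\qquad p_2=O_{1/2}(\delta^{2\nu-7/3}).
\end{equation*}
On $C_+$ we have $G=O_{1/2}(\delta^{2/3+\nu})$. Hence $p_0$ and
$p_1^\Phi+p_2$ are $O_{1/2}(\delta^{\nu-4/3})$ there. All these errors are
of size at most $\delta^{-1}$, and Lemma~\ref{elliptic}(iii) proves
\eqref{papprox}.

\step{Step 3. The inner curve.}
Here $\nabla S\cdot\nabla=\Z_1-h_\theta r^{-2}\Z_2$, and
$h_\theta r^{-2}=O_{-1/2}(\delta^{\nu-1/3})$. From \eqref{green},
\eqref{flat} and \eqref{p1}--\eqref{papprox},
\begin{equation*}
\nabla\hat p\cdot\nabla S
=\dot q+\frac{q^2}{r^2}-2\mu h_t+g|D|h+\frac{\kappa_0}Y+O_{-1/2}(\delta^{-1}).
\end{equation*}
The terms of $F$ containing $\psi$ add up to $\dot q+|v|^2$. By
\eqref{kin},
\begin{equation*}
|v|^2=\frac{q^2}{r^2}-\frac{2q}{r^2}(h_t+bh_\theta)+|v'|^2
=\frac{q^2}{r^2}-2\mu h_t+O_{-1/2}(\delta^{2\nu-7/3}).
\end{equation*}
Finally,
$h_\theta\nabla^2\theta(v,v)=-2h_\theta b\,(x\cdot v)/r^2=O_{-1/2}(\delta^{2\nu-7/3})$.
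On subtraction the terms $2\mu h_t$ cancel, and the asserted formula
remains.

\step{Step 4. The outer curve.}
Here $\psi_{tt}=\dot qG_n$, and the three terms of $F$ containing $v$
explicitly are $O_{-1/2}(\delta^{2\nu-2})$. By \eqref{p1} and
\eqref{papprox},
$\nabla\hat p=-(\dot q+\kappa_0/Y)\nabla G+O_{-1/2}(\delta^{-1})$. Also
$\nabla G\cdot\nabla S=-G_n+O_{-1/2}(\delta^{2/3+\nu})$. The terms
$\dot qG_n$ cancel, which leaves $-\kappa_0G_n/Y+O_{-1/2}(\delta^{-1})$.
\end{proof}

\subsection{The equation for the curvature}

The admissible pair defines a linear operator on each curve and a source:
\begin{gather}
\mathcal Lf=f_{tt}+2bf_{t\theta}+Bf_{ss}+\mathsf g\ell|D_s|f+\sigma|D_s|^3f,\notag\\
\mathcal F=\mathcal Lu-\U'\bigl(\mathcal Th-F-\sigma J\partial_np_H\bigr).\label{source}
\end{gather}
The second time derivatives cancel in \eqref{source}. Thus $\mathcal F$
depends only on $(t,u,u_t,w)$.

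\begin{proposition}\label{reduction}
We have $\mathcal F=-(\kappa_0/Y)\U_0\beta+O_{-5/2}(\delta^{-1})$. In
particular,
\begin{equation}\label{Fbound}
|\mathcal F|_{k-5/2}\le C\mu\delta^\nu\bigl(Y^{-1}+\delta^{1/24}N_k\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We write $\equiv$ for equality up to $O_{-5/2}(\delta^{-1})$ and treat the
three terms inside $\U'$ in turn.

\step{Step 1. Time derivatives.}
Regard $\U$ as a function of $(t,\theta,H)$. The chain rule gives
\begin{equation*}
\mathcal Tu=\partial_H\U\cdot\mathcal TH+\nabla^2\U(\mathbf z,\mathbf z),\qquad
\mathbf z=(1,\,b,\,H_t+bH_\theta).
\end{equation*}
By \eqref{hbounds} and \eqref{bB}, $H_t+bH_\theta=O_{-5/2}(\delta^\nu)$ and
$b=O_{-5/2}(\delta^{\nu-2})$. The part $\U_0h$ of $\U$ contributes $O(1)$
to $\partial_\theta\partial_H\U$ and $O_{-5/2}(\delta^{2+\nu})$ to
$\partial_\theta^2\U$. With \eqref{Rbounds}, this shows that the Hessian
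term is $O_{-5/2}(\delta^{2\nu-2})$. For $l\le2$,
\begin{equation*}
\partial_\theta^l\mathcal Th-\mathcal T\partial_\theta^lh
=2[\partial_\theta^l,b]h_{t\theta}+[\partial_\theta^l,b^2]h_{\theta\theta}
=O_{-5/2}(\delta^{2\nu-2})+O_{-5/2}(\delta^{3\nu-7/3}).
\end{equation*}
Since $u=O_{-3/2}(\ell\delta^{2/3+\nu})$, we also have
$b^2u_{\theta\theta}-b^2j^2u_{ss}=b^2(j_\theta/j)u_\theta=O_{-5/2}(\delta^{3\nu-7/3})$.
Therefore
\begin{equation*}
\U'\mathcal Th\equiv u_{tt}+2bu_{t\theta}+b^2j^2u_{ss}.
\end{equation*}

\step{Step 2. The dynamic pressure.}
Proposition~\ref{force} gives $F=O_{-1/2}(\delta^{\nu-7/3})$. The
coefficients of $\U'-\U_0$ are $O_{-5/2}(\delta^\nu)$, so
$\U'F\equiv\U_0F$. On the inner curve $\U_0$ commutes with $|D|$, and
$\U_0h=u-\mathcal R$ with $\mathcal R=O_{-3/2}(\delta^{2\nu+4/3})$. On the
same curve, \eqref{compare} and $j/\delta-1=O_{-1/2}(\delta^{\nu-1/3})$
give $|D|u-\delta|D_s|u=O_{-5/2}(\delta^{2\nu+4/3})$. After multiplication
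by $g$, both errors have exponent $2\nu-8/3>-1$. Hence, on both curves,
\begin{equation*}
\U'F\equiv-\mathsf g\ell|D_s|u-(\kappa_0/Y)\U_0\beta .
\end{equation*}

\step{Step 3. Surface tension.}
By \eqref{dnformula}, $J\partial_np_H=O_{-2}(\delta^{-1})$, and
$m_0=O_{-2}(1)$ in \eqref{Uprime}. Thus
\begin{equation*}
\U'(J\partial_np_H)\equiv-\ell^3\partial_s^2\bigl(\rho^{1/2}\partial_np_H\bigr)
\equiv-\partial_s^2\Bigl(|D_s|-\frac{n^\rho}{2\rho}\Bigr)\ell^3\mathcal K .
\end{equation*}
By \eqref{udef}, $\ell^3\mathcal K=-u+O_1(\ell^2)$, and $u=O_{-1}(\ell^2)$.
Each $\partial_s$ or $|D_s|$ costs one derivative and a factor
$\ell^{-1}$. It follows that
\begin{equation*}
\U'(J\partial_np_H)\equiv-|D_s|^3u-\frac{n^\rho}{2\rho}u_{ss}.
\end{equation*}
Inserting the three formulas in \eqref{source} proves the first
assertion. The bound \eqref{Fbound} follows from
$|\kappa_0|\le C\mu\delta^\nu$ and
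$\delta^{-1}\preceq\mu\delta^{\nu+1/12}$.
\end{proof}

\subsection{The boundary energy}

For a function $\widetilde u$ on the two curves, let $\widetilde E_k$ be
the norm $E_k$ with $\widetilde u$ in place of $u$.

\begin{lemma}\label{energy}
The equation $\mathcal L\widetilde u=\mathcal F$ has exactly one solution
on $[t_0,0)$ for which every $\delta^{-\nu}\widetilde E_k$ is bounded. It
satisfies $|\widetilde u_{tt}|_4\le C\mu\delta^\nu$ and
\begin{equation}\label{backward}
\delta^{-\nu}\widetilde E_k(Y)\le K_k\Bigl(\frac1Y+\int_Y^\infty\delta^{1/24}N_k\,dY'\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We work on one curve and use $\alpha$ as the spatial variable.

\step{Step 1. The system in arclength.}
Let $y$ be the time derivative of $\widetilde u$ at fixed $\theta$. At
fixed $\alpha$ the equation becomes
\begin{equation}\label{system}
\widetilde u_t+b_1\widetilde u_\alpha=y,\qquad
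y_t+b_2y_\alpha+B_1\widetilde u_{\alpha\alpha}+A\widetilde u=\mathcal F,
\end{equation}
where
\begin{equation*}
b_1=\alpha_t,\quad b_2=\alpha_t+2b\alpha_\theta,\quad B_1=\varkappa^2B,\quad
A=\mathsf g\ell\varkappa|D_\alpha|+\sigma\varkappa^3|D_\alpha|^3 .
\end{equation*}
We have $\varkappa\asymp\ell^{-1}$ and
$\partial_t(j/\ell)=O_{-3/2}(\delta^{\nu-2})$. Together with \eqref{bB},
this gives
\begin{equation}\label{coeff}
\begin{gathered}
b_1,b_2=O_{-1/2}(\delta^{\nu-2}),\qquad|\partial_t\log(\ell\varkappa)|\preceq\delta^{\nu-2},\\
B_1=O_{-1/2}(\ell^{-2}\delta^{2\nu-2}),\qquad
\|\partial_tB_1\|_{L^\infty}\preceq\ell^{-2}\delta^{\nu-4}.
\end{gathered}
\end{equation}
Put $m=k-5/2$, $U=\langle D_\alpha\rangle^m\widetilde u$,
$\Pi=\langle D_\alpha\rangle^my$ and $A'=A+\mu^2/4$. Define
\begin{equation*}
\E_k=|\Pi|_0^2+\langle A'U,U\rangle-\int B_1U_\alpha^2\,d\alpha .
\end{equation*}
The first two terms control $\mu|U|_0$ and $\ell^{-3/2}|U|_{3/2}$; note
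that $\ell^{-3/2}\le\mu$. By interpolation they control
$\mu^{1/3}\ell^{-1}|U|_1$. The last term is therefore a relative
perturbation of size $\preceq\delta^{2\nu-2/3}$, uniformly in $k$. Thus
$\E_k$ is positive, and
\begin{equation}\label{controls}
|U|_1\preceq\ell\delta^{2/3}\E_k^{1/2},\qquad|U|_{3/2}\le C\ell^{3/2}\E_k^{1/2}.
\end{equation}
Moreover, the part of $\widetilde E_k$ belonging to this curve is at most
$K_k\E_k^{1/2}$.

\step{Step 2. The energy identity.}
Applying $\langle D_\alpha\rangle^m$ to \eqref{system} produces on the
right sides the commutators
\begin{equation*}
R_1=-[\langle D_\alpha\rangle^m,b_1]\widetilde u_\alpha,\qquad
R_2=-[\langle D_\alpha\rangle^m,b_2]y_\alpha
-[\langle D_\alpha\rangle^m,B_1]\widetilde u_{\alpha\alpha}.
\end{equation*}
The terms $\langle AU,\Pi\rangle$ cancel in the derivative of $\E_k$, as do
the terms $\int B_1U_\alpha\Pi_\alpha$. We obtain
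\begin{align*}
\tfrac12\dot\E_k={}&\langle\Pi,\langle D_\alpha\rangle^m\mathcal F\rangle
+\tfrac14\mu^2\langle U,\Pi\rangle+\tfrac12\langle A'_tU,U\rangle\\
&+\tfrac12\int b_{2,\alpha}\Pi^2+\langle\Pi,R_2\rangle+\langle A'U,R_1-b_1U_\alpha\rangle\\
&+\int B_{1,\alpha}U_\alpha\Pi-\tfrac12\int B_{1,t}U_\alpha^2
-\int B_1U_\alpha\,\partial_\alpha(R_1-b_1U_\alpha).
\end{align*}
The second term is at least $-\frac13\mu\E_k$. Since $\mathsf g$, $\mu$ and
$\ell^{-1}$ are nondecreasing, the third is at least
$-CY^C\delta^{\nu-2}\E_k$.

For the other terms we use the elementary bounds
\begin{equation*}
\bigl|[\langle D_\alpha\rangle^m,f']f\bigr|_\kappa
\le C(|f'|_2|f|_{m+\kappa-1}+|f'|_{m+\kappa}|f|_1),\qquad
\bigl|\langle|D_\alpha|^{2\kappa}U,f'U_\alpha\rangle\bigr|\le C|f'|_3|U|_\kappa^2,
\end{equation*}
valid for $0\le\kappa\le3/2$. They follow from the mean value theorem for
the multipliers and Young's inequality. Put
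$\mathcal Q=\E_k+N_k\E_{10}^{1/2}\E_k^{1/2}$. By \eqref{coeff} and
\eqref{controls}, the terms on the second line that come from $b_1,b_2$ are
$\preceq\delta^{\nu-2}\mathcal Q$. The $B_1$ part of $R_2$ and the first
term on the third line are $\preceq\delta^{2\nu-7/3}\mathcal Q$. The term
with $B_{1,t}$ is $\preceq\delta^{\nu-8/3}\E_k$. The last term is
$\preceq\delta^{3\nu-4}\mathcal Q$, where the part containing
$b_1U_\alpha$ is estimated by $H^{1/2}$--$H^{-1/2}$ duality. All four
exponents are at least $-7/4$. Dividing by $\mu$, we find
\begin{equation}\label{diffineq}
-\frac d{dY}\E_k^{1/2}\le\bigl(\tfrac13+C\delta^{1/5}\bigr)\E_k^{1/2}
+K_k\mu^{-1}|\mathcal F|_{k-5/2}+C\delta^{1/5}N_k\E_{10}^{1/2},
\end{equation}
where $\mathcal F$ is measured in the variable $\theta$.

\step{Step 3. Integration from the collapse time.}
Project \eqref{system} onto finitely many Fourier modes and prescribe zero
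data at a time $t_1<0$. The projection commutes with $A'$ and is bounded
on $H^{1/2}$, so \eqref{diffineq} still holds. For $k=10$ its last term
merges with the first. Gronwall's inequality and \eqref{Fbound} give, first
for $k=10$ and then for every $k$,
\begin{equation*}
\E_k^{1/2}(Y)\le K_k\int_Y^\infty e^{(Y'-Y)/3}\,\delta(Y')^\nu
\bigl(1/Y'+\delta(Y')^{1/24}N_k(Y')\bigr)\,dY'.
\end{equation*}
Since $\delta(Y')^\nu=\delta(Y)^\nu e^{-\nu(Y'-Y)}$ and $\nu>1/3$, this
implies \eqref{backward}. Removing the projection and letting
$t_1\uparrow0$ gives a solution with the same bounds. The equation itself
gives $|\widetilde u_{tt}|_4\le|\mathcal F|_4+C\mu\widetilde E_{10}\le C\mu\delta^\nu$.
For the difference of two solutions, \eqref{diffineq} gives
$\E_{10}^{1/2}(Y)\le C'e^{(Y_1-Y)/3}\delta(Y_1)^\nu$ for all $Y_1>Y$, with
$C'$ independent of $Y_1$. Letting $Y_1\to\infty$ proves uniqueness.
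\end{proof}

\section{Construction and terminal limits}\label{sec4}

\subsection{The coupled construction}

\begin{proof}[Construction for Theorem~\ref{main}]
Lemmas~\ref{vorticity} and~\ref{energy} define a map
$(u,w)\mapsto(\widetilde u,\widetilde w)$ on admissible pairs. We show that
it has a fixed point and that every fixed point solves \eqref{euler}.

\step{Step 1. An invariant set.}
At level $k=10$ the two lemmas give
\begin{equation*}
\delta^{-\nu}\widetilde E_{10}\le C\bigl(Y^{-1}+\delta^{1/24}\bigr),\quad
\|r\widetilde w\|_9\le CY^9,\quad
|\widetilde u_{tt}|_4\le C\mu\delta^\nu,\quad
\|r\widetilde w_t\|_2\le C\mu Y^3 .
\end{equation*}
Fix $Y_0$ so large that these imply \eqref{adm}. For $k>10$ we impose
successively
\begin{equation}\label{class}
\|rw\|_{k-1}\le K_kY^k,\qquad
\delta^{-\nu}E_k\le M_k(Y):=A_k\exp\Bigl(K_k\int_Y^\infty\delta^{1/24}dY'\Bigr).
\end{equation}
Here $K_k$ is the constant of the two lemmas, which is determined by the
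bounds already imposed at level $k-1$, and
\begin{equation*}
A_k=K_k\Bigl(1+(1+K_k)\int_{Y_0}^\infty\delta^{1/24}dY'\Bigr).
\end{equation*}
Lemma~\ref{vorticity} reproduces the first bound in \eqref{class}. Since
$N_k\le1+K_k+M_k$, the estimate \eqref{backward} gives
\begin{equation*}
\delta^{-\nu}\widetilde E_k\le A_k+K_k\int_Y^\infty\delta^{1/24}M_k\,dY'=M_k(Y).
\end{equation*}
Hence the set $\mathfrak S$ of admissible pairs satisfying \eqref{class}
for all $k>10$ is mapped into itself.

\step{Step 2. The fixed point.}
Give the pairs the Fr\'echet topology of locally uniform convergence in $t$
of $u$, $u_t$, $w$ and all their spatial derivatives. The set
$\mathfrak S$ contains $(0,0)$ and is closed and convex. The Lipschitz
bounds in \eqref{adm} and interpolation give equicontinuity in every
spatial norm. So $\mathfrak S$ is compact by the Arzel\`a--Ascoli theorem.

Suppose a sequence converges in $\mathfrak S$. Then so do $h$, $c(t_0)$,
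the pulled back solutions of \eqref{hodge} and \eqref{pressure}, the
coefficients of $\mathcal L$, and $\mathcal F$. Every limit point of the
images therefore solves the two limiting linear problems and lies in
$\mathfrak S$. These solutions are unique, so the map is continuous. By
the Schauder--Tychonoff theorem, a continuous self-map of a nonempty
compact convex subset of a locally convex space has a fixed point.

At a fixed point, the equations $\mathcal Lu=\mathcal F$ and $D_tW=0$
express $u_{tt}$ and $w_t$ through $(t,u,u_t,w)$ and elliptic problems that
depend smoothly on them. Repeated differentiation shows that all the fields
are smooth in $(t,x)$ for $t<0$.

\step{Step 3. The Euler equations.}
Put $R_e=D_tv+\nabla p$. Since $\mathcal Lu=\mathcal F$ and $\U'$ is
injective, \eqref{source} and \eqref{normal} give $R_e\cdot n=0$ on
$\partial D$. By \eqref{hodge} and \eqref{pressure}, $\Div R_e=\dot d$. The
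divergence theorem then shows that $d$ is constant. On the other hand,
\begin{equation*}
d\,|\Omega_t|=2\pi\oint_{\partial D}\rho\,\frac{S_t}J\,ds\longrightarrow0,
\end{equation*}
because $q\to0$ and $h_t\to0$. Hence $d=0$. Now
$\curl R_e=\rho D_tW=0$, and $\cir R_e=\frac d{dt}\cir v=0$ because $C_-$
is material. Lemma~\ref{elliptic}(i) gives $R_e=0$. The boundary
conditions are part of \eqref{hodge} and \eqref{pressure}, so rotation
about the axis produces a solution of \eqref{euler}.
\end{proof}

\subsection{Vorticity, collapse law and energy limits}

\begin{proof}[Completion of the proof of Theorem~\ref{main}]
Every $N_k$ is bounded along the solution. For each $n$ we therefore have
\begin{equation}\label{final}
|\xi_-|_n+\mu^{-1}|\partial_t\xi_-|_n+|\zeta|_n+\mu^{-1}|b|_n+\delta\|v'\|_n
\le C_nY^{C_n}\delta^\nu,\qquad\|rW\|_n\le C_nY^{C_n}.
\end{equation}
Recall that $dt=dY/\mu$, so $Y^C\delta^{\nu-2}$ is integrable in time.

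\step{Step 1. The geometry and the radius law.}
The description of the centre in Section~\ref{sec2} and \eqref{final} give
$c/\delta\to0$, $a/\delta\to1$ and $\eta\to0$ in $C^\infty$. They also give
$a_t=-\mu\delta(1+\epsilon)$ with $|\epsilon|\preceq\delta^\nu$, so
$a_t<0$ once $Y_0$ is large. The meridional curvature of $\Gamma_-$ has
modulus $(1+o(1))/a$, and the azimuthal curvature is bounded. By
\eqref{clock},
\begin{equation*}
T-t\sim\tfrac12\delta^2\bigl(\pi L_*Y/E_c\bigr)^{1/2},\qquad|\log(T-t)|\sim2Y .
\end{equation*}
This proves \eqref{law}. Since $\zeta\to0$ in $C^\infty$ and $\cir v=0$,
part (i) follows.

\step{Step 2. The boundary flow.}
Transport gives $|W|\le\varepsilon$, so $|\omega|\le\varepsilon\sup\rho$.
The field $v_0$ points toward the origin, and
$\int\|v'\|_{L^\infty}dt\le r_0$ for large $Y_0$. Hence $W$ stays supported
in $r\le2r_0$, away from $C_+$.

Particles on $C_-$ move by $\dot\theta=b$. Since every $|b|_n$ is
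integrable in time, this flow $\Xi_t$ converges in $C^\infty$, with
derivative bounded above and below. Its limit is thus a diffeomorphism.
The maps $\Theta_t(\theta)=\arg(\bx_-(t,\theta)-c(t))$ are diffeomorphisms
that tend to the identity in $C^\infty$. Set
$\Psi_t=\Theta_t\circ\Xi_t\circ\Theta_{t_0}^{-1}$. The initial condition in
\eqref{transport} gives the trace identity in (ii). The remaining
assertions of (ii) follow, since $\Psi_t^{-1}\to\Psi_\infty^{-1}$ in
$C^\infty$ and $\rho\to R_*$ on $C_-$.

\step{Step 3. The gradient and the terminal vorticity.}
On $C_-$, a curve of length at most $Ca$, the function $\omega^\phi$ takes
values above $\varepsilon\inf\rho$ and below $-\varepsilon\inf\rho$. This
gives the lower bound in \eqref{grad}. The upper bound follows from
$|\nabla\omega|\le C(|\nabla W|+|W|)$ and Lemma~\ref{vorticity}. On compact
subsets of $D_*\setminus\{0\}$, \eqref{final} shows that every $C^n$ norm
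of $W_t=-v\cdot\nabla W$ is integrable in time. So $W$ converges smoothly
there to a limit $W_*$ with $|W_*|\le\varepsilon$.

For the directional limit, fix $\theta$ and a large number $M$. Given a
small $r_1>0$, define $t_1$ by $\delta(t_1)=Mr_1$, and consider
\begin{equation*}
x(t)=\bigl(r_1^2+\delta(t)^2\bigr)^{1/2}e_r(\theta),\qquad t_1\le t<0 .
\end{equation*}
If $r_1$ is small, then $2|\xi_-|<M^{-2}$ on this interval, so
$x(t)\in D(t)$. Also $\dot x=v_0$, and therefore
\begin{equation*}
\Bigl|\frac d{dt}W(t,x(t))\Bigr|\le|v'|\,|\nabla W|\preceq\delta^{\nu-2}.
\end{equation*}
Thus $W_*(r_1e_r(\theta))=W(t_1,x(t_1))+o(1)$ as $r_1\to0$. The point
$x(t_1)$ is within $M^{-2}\delta(t_1)$ of $\bx_-(t_1,\theta)$, along the
same ray. Since $r|\nabla W|\le C$ and
$W(t_1,\bx_-(t_1,\theta))\to w_\infty(\theta)$, we get
\begin{equation*}
\limsup_{r_1\to0}\bigl|W_*(r_1e_r(\theta))-w_\infty(\theta)\bigr|\le CM^{-2}.
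\end{equation*}
Letting $M\to\infty$ completes the proof of (iii).

\step{Step 4. The energy.}
Let $V_*$ solve $\Div V_*=0$ and $\curl V_*=\rho W_*$ in $D_*$, with
$V_*\cdot n_*=0$. Its stream function solves a Dirichlet problem with a
bounded source. Hence $V_*\in W^{1,4}\subset L^\infty$, and $V_*$ is smooth
on $\overline{D_*}\setminus\{0\}$. It is not zero, because $W_*\not\equiv0$.

Extend $V_*$ smoothly across $\partial D_*$ and apply
Lemma~\ref{elliptic}(i) to $v'-V_*$. We have $\Div v'=qx_1/(\rho r^2)$, so
$\|r^{1/2}\Div v'\|_{L^2}\le Cq\to0$. The remaining interior terms tend to
zero by dominated convergence. The outer normal datum tends to zero with
$q$, $h_t$ and $\zeta$. The two terms on $C_-$ are $\preceq\delta^\nu$.
Thus
\begin{equation*}
\mathbf1_Dv'\to\mathbf1_{D_*}V_*\qquad\text{in }L^2 .
\end{equation*}
The field $v_0$ tends to zero uniformly away from the origin, and
\begin{equation*}
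\frac12\int_D|v_0|^2\,2\pi\rho\,dx=\pi q^2\bigl(L_*Y+O(1)\bigr)\longrightarrow E_c .
\end{equation*}
Hence $\mathbf1_Dv_0\rightharpoonup0$ in $L^2$, and by axisymmetry its
energy measure in $\R^3$ converges to
$(E_c/L_*)\mathcal H^1\lfloor_{\gamma_*}$. The cross term pairs a weakly
null sequence with a strongly convergent one, so it tends to zero as a
measure. This proves \eqref{measure}.

Finally, the equations and the first variation of area give
\begin{equation*}
\frac d{dt}\,\frac12\int_{\Omega_t}|v|^2
=-\sigma\int_{\partial\Omega_t}\mathcal H\,v\cdot n
=-\sigma\frac d{dt}|\partial\Omega_t| .
\end{equation*}
The measures in \eqref{measure} have a common bounded support, so their
masses converge. Since $|\Gamma_-(t)|\to0$ and
$|\Gamma_+(t)|\to|\partial\Omega_*|$, the conserved energy has the value
stated in (iv).
\end{proof}

\end{document}
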